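\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=2.8cm,right=2.8cm,top=2.8cm,bottom=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb R}
\newcommand\M{\mathbb M}
\newcommand\eps{\varepsilon}
\newcommand\e{{\rm e}}
\newcommand\Id{{\rm Id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}

\title[Short proofs of two-well rigidity and of the sharp-interface limit]
{Short proofs of two-well rigidity and of the sharp-interface limit for solid-solid phase transitions with anisotropic perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}

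\begin{document}

\begin{abstract}
We give short proofs of the two main results of Davoli and Friedrich on two-well energies with an anisotropic second-order perturbation. Their rigidity estimate is derived from the symmetries of Christoffel symbols and from the linear divergence equation, without any one-well rigidity theorem. One argument covers all dimensions and all exponents $1\le p\le 2$, up to the boundary of any Lipschitz domain. Their $\Gamma$-convergence theorem turns out to need no rigidity estimate, because the perturbation makes optimal transitions one-dimensional. This also gives an explicit formula for the surface tension and removes the upper growth condition on the energy density.
\end{abstract}
\maketitle

\section{Introduction}

Many crystalline solids, shape-memory alloys among them, can switch between two lattice structures. In nonlinear elasticity the two structures are represented by the wells $SO(d)A$ and $SO(d)B$ of a stored-energy density $W$. Interfaces between them are given a cost by a second-gradient term. For a body $\Omega\subset\R^d$ this leads to the \emph{diffuse-interface energy}
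\[
I_\eps(y):=\frac1{\eps^2}\int_\Omega W(\nabla y)\,dx+\eps^2\int_\Omega|\nabla^2y|^2\,dx .
\]

For fluids, where $\nabla y$ is replaced by an unconstrained field, the limit $\eps\to0$ is classical. It is an interfacial energy whose density is a geodesic distance between the wells, see \cite{modica,sternberg,fonseca.tartar}. For gradients the problem is harder, since optimal transitions need not be one-dimensional. It was treated by {\sc S.~Conti}, {\sc I.~Fonseca}, and {\sc G.~Leoni} \cite{CFL} without frame-indifference (see \cite{DDFS} for a recent extension), and by {\sc S.~Conti} and {\sc B.~Schweizer} \cite{CS,CS2} with frame-indifference for $d=2$.

{\sc E.~Davoli} and {\sc M.~Friedrich} \cite{DF} reached all dimensions for the wells $A=\Id$ and $B=\Id+\kappa\,\e_d\otimes\e_d$, and for the modified energy
\begin{equation}\label{eq:energy}
E_{\eps,\eta}(y):=I_\eps(y)+\eta^2\int_\Omega\big(|\nabla^2y|^2-|\partial^2_{dd}y|^2\big)\,dx .
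\end{equation}
They proved a two-well rigidity estimate \cite[Theorem 3.1]{DF} and deduced a sharp-interface limit from it \cite[Theorem 1.2]{DF}. The purpose of this paper is to prove both results by simpler means. The assumptions H1.--H4.\ on $W$ are listed in Section \ref{sec:model}. Here is a special case of the first result.

\begin{theorem}[Special case of Theorem \ref{thm:rigidity}]\label{thm:intro}
Let $\Omega\subset\R^d$ be a bounded Lipschitz domain, let $W$ satisfy {\rm H1.--H4.}, and let $E>0$. There is $C>0$ with the following property. If $0<\eps\le1$, $\eta\ge\eps^{-1+4/(3d)}$, and $E_{\eps,\eta}(y)\le E$, then some $R\in SO(d)$ and $\mathcal M\in BV(\Omega;\{A,B\})$ satisfy
\[
\|\nabla y-R\mathcal M\|_{L^2(\Omega)}\le C\eps,\qquad |D\mathcal M|(\Omega)\le C .
\]
\end{theorem}

The proof in \cite{DF} constructs a set of finite perimeter with several anisotropic properties and turns $\nabla y$ into a discontinuous incompatible field. It then applies, according to the dimension and the exponent, one of three rigidity theorems for such fields \cite{CGP,MSZ,LL}. The later estimate of {\sc S.~Conti} and {\sc A.~Garroni} \cite{CG} covers the critical exponent in every dimension. It rests in turn on geometric rigidity \cite{FJM} and on the Bourgain--Brezis inequality \cite{BB}.

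We use none of these theorems. Our starting point is that, on both wells, the rotation can be read off from the first $d-1$ columns of $\nabla y$. The last term in \eqref{eq:energy} controls \emph{all} derivatives of these columns. Hence the local rotation is an $H^1$ field $Q$, which does not see the interfaces. After a reparametrization of $x_d$, its curl is small in a weak sense. The usual permutation of indices in the Christoffel symbols shows that the same is true of $\nabla Q$, and one test function completes the estimate.

The second result reads as follows.

\begin{theorem}[Sharp-interface limit]\label{thm:gamma}
Let $\Omega\subset\R^d$ be a bounded, strictly star-shaped Lipschitz domain, let $W$ satisfy {\rm H1.--H4.}, and let $\eta_\eps\to\infty$ as $\eps\to0$. Then $E_{\eps,\eta_\eps}$ $\Gamma$-converges in $L^1(\Omega;\R^d)$ to
\[
\mathcal E_0(y):=\begin{cases}K\,\mathcal H^{d-1}(J_{\nabla y})&\text{if }\nabla y\in BV(\Omega;R\{A,B\})\text{ for some }R\in SO(d),\\ +\infty&\text{otherwise,}\end{cases}
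\]
where, with the infimum taken over Lipschitz curves in $\R^d$,
\begin{equation}\label{eq:K}
K:=\inf\Big\{2\int_0^1\sqrt{W(\e_1|\dots|\e_{d-1}|\gamma)}\,|\gamma'|\,ds:\ \gamma(0)=\e_d,\ \gamma(1)=(1+\kappa)\e_d\Big\}.
\end{equation}
\end{theorem}

In \cite{DF} this is proved for $\eta_\eps$ a specific negative power of $\eps$, and under a quadratic upper bound on $W$. There, $K$ is defined by an asymptotic cell problem, which has the same value as \eqref{eq:K}, see Remark \ref{rem:K}. Most of the work goes into modifying unknown optimal profiles so that they can be glued together. This requires the rigidity estimate, $H^{1/2}$ bounds on slices, and extension lemmas.

We avoid these steps by improving the \emph{lower} bound. Since $\eta_\eps\to\infty$, it is too expensive for the first $d-1$ columns to take part in a transition, so every interface costs at least \eqref{eq:K}. Explicit one-dimensional profiles attain this value. One-dimensionality was previously obtained under additional structural conditions on $W$, in \cite{CFL} and, for the energy \eqref{eq:energy}, in \cite{DF2}. Both of our proofs depend on the anisotropic term, and we make no claim about $\eta=0$.

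Several ingredients are borrowed. The idea of reparametrizing $x_d$ comes from \cite{DF}, as do the observation that only horizontal variations of the phase contribute to the curl and the choice of $\mathcal M$ by the coarea formula. The index permutation is the classical one from the proof of Liouville's theorem; for the resulting bound of the gradient of a rotation field by its curl see \cite{NM,AG}. Testing with a solution of the divergence equation is the Lions--Ne\v cas approach to Korn's inequality, see, e.g., \cite{LN}. We pass from cubes to Lipschitz domains as in \cite{FJM,CG} and \cite[Lemma 3.2]{conti}. The use of geodesic distances and the construction of profiles follow \cite{modica,sternberg,fonseca.tartar}, and the dilation of star-shaped domains follows \cite{CS2}.

Section \ref{sec:model} fixes the assumptions and splits $\nabla y$ into a rotation and a phase. Sections \ref{sec:rigidity} and \ref{sec:limit}, which are independent of each other, contain the proofs of the two results.

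\subsection*{Notation}
We write $x=(x',x_d)$ and $\nabla'=(\partial_1,\dots,\partial_{d-1})$. A matrix is displayed by its columns as $F=(F_1|\dots|F_d)=(F'|F_d)$, and $|F|$ is its Frobenius norm. We set $M(s):={\rm diag}(1,\dots,1,s)$. Domains are connected. Cubes are open and have sides parallel to the axes. The jump set of a $BV$ function $u$ is $J_u$, see \cite{AFP}.

\section{The model}\label{sec:model}

Throughout, $d\ge2$, $\kappa>0$, $A=M(1)$, $B=M(1+\kappa)$, and $\Omega\subset\R^d$ is a bounded Lipschitz domain. The density $W:\M^{d\times d}\to[0,\infty)$ satisfies the first four hypotheses of \cite{DF}:
\begin{itemize}
\item[H1.] $W$ is continuous;
\item[H2.] $W(RF)=W(F)$ for all $R\in SO(d)$ and $F\in\M^{d\times d}$;
\item[H3.] $W(A)=W(B)=0$;
\item[H4.] $W\ge c_1\dist^2(\cdot,SO(d)\{A,B\})$ for some $c_1>0$.
\end{itemize}
The energy \eqref{eq:energy} is set to $+\infty$ outside $H^2(\Omega;\R^d)$. For $y\in H^2(\Omega;\R^d)$ we put
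\[
\rho:=\dist(\nabla y,SO(d)\{A,B\}),\qquad G:=\big(|\nabla^2y|^2-|\partial_{dd}^2y|^2\big)^{1/2}.
\]
Note that $|\nabla\nabla'y|\le G$. Writing $E=E_{\eps,\eta}(y)$, we have
\begin{equation}\label{eq:bounds}
\|\rho\|_{L^2(\Omega)}\le c_1^{-1/2}\eps\sqrt E,\qquad \|\nabla^2y\|_{L^2(\Omega)}\le\eps^{-1}\sqrt E,\qquad\|G\|_{L^2(\Omega)}\le\eta^{-1}\sqrt E .
\end{equation}

We now define the local rotation and the local phase. Let $P$ be the projection of $\R^d$ onto the closed unit ball. Let $\pi(F)$ be the matrix whose columns are $PF_1,\dots,PF_{d-1}$ and their vector product, that is, the vector $v$ with $v\cdot\xi=\det(PF_1|\dots|PF_{d-1}|\xi)$ for all $\xi$. The map $\pi$ is bounded and Lipschitz, it depends only on $F'$, and $\pi(RA)=\pi(RB)=R$ for $R\in SO(d)$. Fix also a smooth $\Lambda:\R\to[1,1+\kappa]$ which equals $1$ on $(-\infty,1+\kappa/3]$ and $1+\kappa$ on $[1+2\kappa/3,\infty)$. We set
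\[
Q:=\pi(\nabla y),\qquad\lambda:=\Lambda(|\partial_dy|).
\]

\begin{lemma}[Rotation and phase]\label{lem:fields}
The functions $Q$, $\lambda$, $\rho$ belong to $H^1$. With $C=C(d,\kappa)$, we have $|Q|\le C$ and, almost everywhere,
\begin{itemize}
\item[(i)] $|\nabla y-QM(\lambda)|+\dist(Q,SO(d))+\dist(\lambda,\{1,1+\kappa\})\le C\rho$;
\item[(ii)] $|\nabla Q|+|\nabla'\rho|\le CG$;
\item[(iii)] $|\nabla\lambda|\le C\rho\,|\nabla^2y|$ and $|\nabla'\lambda|\le C\rho\,G$.
\end{itemize}
\end{lemma}

\begin{proof}
The left-hand side of (i) is a Lipschitz function of $\nabla y$ which vanishes on the wells. Item (ii) holds because $Q$ is a Lipschitz function of $\nabla'y$ and $\rho$ is a Lipschitz function of $\nabla y$. Finally, $\Lambda'(|\partial_dy|)\ne0$ forces $\rho\ge\kappa/3$, since on the wells the last column has length $1$ or $1+\kappa$. Thus $|\partial_i\lambda|\le C\rho\,|\partial^2_{id}y|$ for every $i$, which gives (iii).
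\end{proof}

\section{Two-well rigidity}\label{sec:rigidity}

We begin with the full statement.

\begin{theorem}[Two-well rigidity estimate]\label{thm:rigidity}
Let $d\ge2$, $1\le p\le2$, and $r(p,d):=\min\{1,\frac d{p(d-1)}\}$. There is $C=C(\Omega,\kappa,c_1,p)$ such that, for all $\eps,\eta>0$ and $y\in H^2(\Omega;\R^d)$, some $R\in SO(d)$ and $\mathcal M\in BV(\Omega;\{A,B\})$ satisfy
\[
\|\nabla y-R\mathcal M\|_{L^p(\Omega)}\le C\eps\sqrt{E_{\eps,\eta}(y)}+C\Big(\Big(\frac\eps\eta+\frac{\eps^{1/2}}{\eta^{3/2}}\Big)E_{\eps,\eta}(y)\Big)^{r(p,d)},\qquad|D\mathcal M|(\Omega)\le CE_{\eps,\eta}(y).
\]
\end{theorem}

\begin{remark}[Comparison with \cite{DF}]
The case $d=p=2$ is part (a) of \cite[Theorem 3.1]{DF}, and the case $d\ge3$ contains part (b). We do not need to assume $\eta\ge\eps$, $p\neq\frac d{d-1}$, or that $\Omega$ is simply connected, and we do not pass to a subdomain. Theorem \ref{thm:intro} follows by taking $p=2$: under its assumptions, $\eps/\eta$ and $\eps^{1/2}\eta^{-3/2}$ are at most $\eps^{2(d-1)/d}$, while $r(2,d)=\frac d{2(d-1)}$.
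\end{remark}

\subsection{Auxiliary results}
Besides the Sobolev, trace, and coarea theorems, we use three classical facts.

\begin{itemize}
\item[(T1)] (Divergence equation; \cite{bogovskii}, \cite[Section III.3]{galdi}.) Let $V=(0,1)^{d-1}\times(0,H)$ with $1\le H\le1+\kappa$, and let $g\in L^\infty(V)$ have zero mean. There is a vector field $\phi$ with $\dive\phi=g$ such that, for all $1<s<\infty$,
\[
\phi\in W^{1,s}_0(V;\R^d),\qquad\|\nabla\phi\|_{L^s(V)}\le C(d,\kappa,s)\|g\|_{L^s(V)}.
\]
(Bogovski\u\i's formula for $\phi$ does not involve $s$. A linear change of variables reduces to $H=1$.)
\item[(T2)] (Whitney covering; \cite[Chapter VI]{stein}.) There are cubes $U_j\subset\Omega$, forming a locally finite family in $\Omega$, and nonnegative $\zeta_j\in C_c^\infty(U_j)$ such that $\sum_j\zeta_j=1$ in $\Omega$, $\sum_j\chi_{U_j}\le C(d)$, and $\dist(\cdot,\partial\Omega)|\nabla\zeta_j|\le C(d)$.
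\item[(T3)] (Weighted Poincar\'e inequality; \cite{BS}, see also \cite[Theorem 2.9]{conti}.) For $1\le p<\infty$ and $v\in W^{1,p}_{\rm loc}(\Omega)$,
\[
\min_{c\in\R}\|v-c\|_{L^p(\Omega)}\le C(\Omega,p)\,\|\dist(\cdot,\partial\Omega)\nabla v\|_{L^p(\Omega)}.
\]
\end{itemize}

\subsection{The rotation field on a cube}

\begin{proposition}[Local estimate]\label{prop:local}
Let $\frac d{d-1}\le p\le2$ and $y\in H^2(\Omega;\R^d)$. For each cube $U\subset\Omega$ of side $\ell$ there is $X\in\M^{d\times d}$ such that, with $C=C(d,\kappa,p)$,
\begin{equation}\label{eq:local}
\int_U|Q-X|^p\,dx\le C\int_U\rho^p\,dx+C\Big(\int_UG^2\,dx\,\int_U(\rho^2+\ell\rho G)\,dx\Big)^{\frac d{2(d-1)}} .
\end{equation}
\end{proposition}

\begin{proof}
Replacing $y$ by $\ell^{-1}y(x_0+\ell\,\cdot)$ divides all three terms by $\ell^d$. We may therefore assume that $U=(0,1)^d$. Let $S:=(0,1)^{d-1}$, and let $q_1,\dots,q_d$ be the columns of $Q$.

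\smallskip
\noindent\emph{Step I: Removing the mean stretch.} Define
\[
\bar\lambda(t):=\int_S\lambda(x',t)\,dx',\qquad\sigma(x):=\frac{\lambda(x)}{\bar\lambda(x_d)}-1,\qquad\Psi(x):=\Big(x',\int_0^{x_d}\bar\lambda(t)\,dt\Big).
\]
Since $\bar\lambda\in H^1(0,1)$ takes values in $[1,1+\kappa]$, the map $\Psi$ is bi-Lipschitz from $U$ onto a box $V=S\times(0,H)$ as in (T1). Moreover $\sigma\in H^1(U)$, $|\sigma|\le\kappa$, and $\sigma$ has zero mean on almost every horizontal slice.

We compose $y,Q,\sigma,\rho,G$ with $\Psi^{-1}$ and keep their names. This leaves horizontal derivatives unchanged, divides $\partial_d$ by $\bar\lambda$, and changes the integrals in \eqref{eq:local} by bounded factors. By Lemma \ref{lem:fields}, on $V$ we have
\begin{gather}
\partial_jy=q_j+\delta_{jd}\,\sigma q_d+f_j\quad\text{with }|f_j|\le C\rho\qquad(j=1,\dots,d),\label{eq:columns}\\
|Q^TQ-\Id|+|QQ^T-\Id|\le C\rho,\qquad|\nabla Q|+|\nabla'\rho|\le CG,\qquad|\nabla'\sigma|\le C\rho G.\label{eq:pointwise}
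\end{gather}

\smallskip
\noindent\emph{Step II: The gradient of $Q$ is weakly small.} Let $w:=\rho+|\sigma|$. We call $v\in L^2(V)$ \emph{negligible}, and write $v\approx0$, if for some $C=C(d,\kappa)$
\begin{equation}\label{eq:negligible}
\Big|\int_Vv\varphi\,dx\Big|\le C\int_V\big(\rho|\nabla\varphi|+wG|\varphi|\big)\,dx\qquad\text{for all }\varphi\in H^1_0(V)\cap L^\infty(V).
\end{equation}
For vectors this is understood componentwise. Sums of negligible functions are negligible, and we have two further rules.
\begin{itemize}
\item[(a)] If $v=\dive f+h$ in distributions, with $|f|\le C\rho$, $h\in L^2(V)$, and $|h|\le CwG$, then $v\approx0$.
\item[(b)] If $v\approx0$ and $q$ is an entry of $Q$, then $qv\approx0$. Indeed, $q\varphi$ is admissible in \eqref{eq:negligible}, and $\rho|\nabla(q\varphi)|\le C\rho|\nabla\varphi|+C\rho G|\varphi|$.
\end{itemize}
We claim that
\begin{equation}\label{eq:claim}
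\partial_iq_j\approx0\qquad\text{for all }i,j=1,\dots,d.
\end{equation}

Set $\Gamma_{ijk}:=\partial_iq_j\cdot q_k$. For $i<j$, the identity $\partial_i\partial_jy=\partial_j\partial_iy$ and \eqref{eq:columns} give
\[
\partial_iq_j-\partial_jq_i=\partial_jf_i-\partial_if_j-\delta_{jd}\,\partial_i(\sigma q_d).
\]
Here $i<d$, so $|\partial_i(\sigma q_d)|\le CwG$ by \eqref{eq:pointwise}. Rules (a) and (b) yield $\Gamma_{ijk}\approx\Gamma_{jik}$ for all $i,j,k$. Next, by \eqref{eq:pointwise} and (a),
\[
\Gamma_{ijk}+\Gamma_{ikj}=\partial_i(q_j\cdot q_k-\delta_{jk})\approx0 .
\]
Using the two relations alternately, we find
\[
\Gamma_{ijk}\approx\Gamma_{jik}\approx-\Gamma_{jki}\approx-\Gamma_{kji}\approx\Gamma_{kij}\approx\Gamma_{ikj}\approx-\Gamma_{ijk},
\]
and so $\Gamma_{ijk}\approx0$. Finally,
\[
\partial_iq_j=\sum\nolimits_k\Gamma_{ijk}\,q_k+(\Id-QQ^T)\,\partial_iq_j .
\]
The sum is negligible by (b), and the last term is bounded by $C\rho G$. This proves \eqref{eq:claim}.

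\smallskip
\noindent\emph{Step III: The error term.} We show that
\begin{equation}\label{eq:error}
\int_Vw^2\varphi^2\,dx\le C\|\nabla\varphi\|^2_{L^d(V)}\int_V(\rho^2+\rho G)\,dx\qquad\text{for all }\varphi\in W^{1,d}_0(V).
\end{equation}
Let $S_t:=S\times\{t\}$ and $m:=\frac{d-1}{d-2}$, with $m=\infty$ if $d=2$. We apply the embedding $W^{1,1}(S_t)\subset L^m(S_t)$ to $\rho^2$, and the corresponding Poincar\'e inequality to $\sigma$, which has zero mean. As $w^2\le2\rho^2+2\kappa|\sigma|$, we get from \eqref{eq:pointwise}, for almost every $t$,
\[
\|w^2\|_{L^m(S_t)}\le C\int_{S_t}\big(\rho^2+\rho|\nabla'\rho|+|\nabla'\sigma|\big)\,dx'\le C\int_{S_t}(\rho^2+\rho G)\,dx'.
\]
The exponent conjugate to $m$ is $d-1$. Functions in $W^{1,d}$ have traces in $L^s$ for every $s<\infty$, so $\|\varphi^2\|_{L^{d-1}(S_t)}\le C\|\nabla\varphi\|^2_{L^d(V)}$ uniformly in $t$. H\"older's inequality on $S_t$ and integration in $t$ give \eqref{eq:error}.

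\smallskip
\noindent\emph{Step IV: The test function.} Let $q$ be an entry of $Q$. Choose $c\in\R$ such that, for $u:=q-c$, the function $g:=|u|^{p-1}\operatorname{sgn}u$ has zero mean on $V$. Then $|u|\le C$. Let $Z:=\int_V|u|^p\,dx$ and $p':=\frac p{p-1}$. Since $(p-1)d\ge p$ and $u$ is bounded,
\[
\|g\|_{L^{p'}(V)}=Z^{1/p'},\qquad\|g\|_{L^d(V)}\le CZ^{1/d}.
\]
Take $\phi$ from (T1). It is bounded by Sobolev embedding, so its components are admissible in \eqref{eq:negligible}. By \eqref{eq:claim}, H\"older's inequality, and \eqref{eq:error},
\begin{align*}
Z=\int_Vu\dive\phi\,dx=-\int_V\nabla q\cdot\phi\,dx
&\le C\|\rho\|_{L^p(V)}\|\nabla\phi\|_{L^{p'}(V)}+C\|G\|_{L^2(V)}\|w\phi\|_{L^2(V)}\\
&\le C\|\rho\|_{L^p(V)}Z^{1/p'}+C\Big(\int_VG^2\,dx\int_V(\rho^2+\rho G)\,dx\Big)^{1/2}Z^{1/d}.
\end{align*}
Young's inequality absorbs both powers of $Z$. Summing over the entries of $Q$ and returning to $U$, we obtain \eqref{eq:local}.
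\end{proof}

\subsection{Proof of Theorem \ref{thm:rigidity}}

\begin{proof}[Proof of Theorem \ref{thm:rigidity}]
We may assume $p\ge\frac d{d-1}$. Smaller exponents then follow by H\"older's inequality from $p=\frac d{d-1}$, for which $r(p,d)=1$. Write $E=E_{\eps,\eta}(y)$. By \eqref{eq:bounds} we have $\int_\Omega\rho G\,dx\le C\eps E/\eta$, and hence
\begin{equation}\label{eq:N}
N:=\Big(\int_\Omega G^2\,dx\int_\Omega(\rho^2+\rho G)\,dx\Big)^{1/2}\le C\Big(\frac\eps\eta+\frac{\eps^{1/2}}{\eta^{3/2}}\Big)E .
\end{equation}

\smallskip
\noindent\emph{Step I: The rotation.} Take $U_j$ and $\zeta_j$ from (T2), and let $X_j$ be given by Proposition \ref{prop:local} on $U_j$. Set $a_j:=\int_{U_j}G^2\,dx$ and $b_j:=\int_{U_j}(\rho^2+\rho G)\,dx$. The Cauchy--Schwarz inequality and the bounded overlap give
\[
\sum\nolimits_j(a_jb_j)^{\frac d{2(d-1)}}\le\Big(\sum\nolimits_j\sqrt{a_jb_j}\Big)^{\frac d{d-1}}\le CN^{\frac d{d-1}}.
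\]
The field $Y:=\sum_j\zeta_jX_j$ satisfies $Q-Y=\sum_j\zeta_j(Q-X_j)$ and $\partial_iY=\sum_j\partial_i\zeta_j\,(X_j-Q)$. Since the sides of the cubes are at most $\operatorname{diam}\Omega$, we deduce from \eqref{eq:local} that
\[
\int_\Omega\big(|Q-Y|^p+\dist^p(x,\partial\Omega)|\nabla Y|^p\big)\,dx\le C\sum\nolimits_j\int_{U_j}|Q-X_j|^p\,dx\le C\int_\Omega\rho^p\,dx+CN^{\frac d{d-1}}.
\]
By (T3), $\int_\Omega|Q-X|^p\,dx$ obeys the same bound for some constant matrix $X$. Let $R\in SO(d)$ be a rotation closest to $X$. Then $|X-R|\le|X-Q|+C\rho$ almost everywhere by Lemma \ref{lem:fields}(i), and therefore
\begin{equation}\label{eq:QR}
\|Q-R\|_{L^p(\Omega)}\le C\|\rho\|_{L^p(\Omega)}+CN^{r(p,d)}.
\end{equation}

\smallskip
\noindent\emph{Step II: The phase indicator.} Lemma \ref{lem:fields}(iii) and \eqref{eq:bounds} give $\int_\Omega|\nabla\lambda|\,dx\le CE$. By the coarea formula there is $t\in(1+\kappa/3,1+2\kappa/3)$ such that $\{\lambda>t\}$ has perimeter at most $CE$ in $\Omega$. Let $\mathcal M:=B$ on this set and $\mathcal M:=A$ elsewhere. Then $|D\mathcal M|(\Omega)\le CE$ and $|M(\lambda)-\mathcal M|\le2\dist(\lambda,\{1,1+\kappa\})$. By Lemma \ref{lem:fields}(i),
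\[
|\nabla y-R\mathcal M|\le C\rho+C|Q-R| .
\]
The theorem follows from \eqref{eq:N}, \eqref{eq:QR}, and $\|\rho\|_{L^p(\Omega)}\le C\eps\sqrt E$.
\end{proof}

\section{Solid-solid phase transitions}\label{sec:limit}

\subsection{The limiting model}
In this section $\eta_\eps\to\infty$ and $\mathcal E_\eps:=E_{\eps,\eta_\eps}$. Limits as $\eps\to0$ are taken along an arbitrary sequence. We call $\Omega$ \emph{strictly star-shaped} if, after a translation, $0\in\Omega$ and $tx\in\Omega$ for all $x\in\partial\Omega$ and $0<t<1$. Such a domain is simply connected, and $\overline\Omega\subset\theta\Omega$ for every $\theta>1$.

Theorem \ref{thm:gamma} is the combination of the next two statements.

\begin{proposition}[Liminf inequality]\label{prop:liminf}
If $y^\eps\to y$ in $L^1(\Omega;\R^d)$, then $\liminf_{\eps\to0}\mathcal E_\eps(y^\eps)\ge\mathcal E_0(y)$.
\end{proposition}

\begin{proposition}[Limsup inequality]\label{prop:limsup}
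Let $\Omega$ be strictly star-shaped. For every $y\in L^1(\Omega;\R^d)$ there are $y^\eps\to y$ in $L^1(\Omega;\R^d)$ with $\limsup_{\eps\to0}\mathcal E_\eps(y^\eps)\le\mathcal E_0(y)$.
\end{proposition}

\begin{remark}[The optimal-profile energy]\label{rem:K}
In \cite{DF} the surface tension is defined as the infimum of $\liminf_{\eps\to0}\mathcal E_\eps(y^\eps)$ on the cube $(-\frac12,\frac12)^d$, among sequences converging in $L^1$ to a map with gradient $A$ for $x_d>0$ and $B$ for $x_d<0$. The two propositions, applied on this cube, show that the infimum equals \eqref{eq:K}. The parameter chosen in \cite{DF} tends to infinity, so Theorem \ref{thm:gamma} contains \cite[Theorem 1.2]{DF}.
\end{remark}

Set $a:=\e_d$, $b:=(1+\kappa)\e_d$, and $W_0(z):=W(A'|z)$ for $z\in\R^d$. The only rotation fixing $\e_1,\dots,\e_{d-1}$ is the identity. Hence, by H1., H3., and H4., the function $W_0$ is continuous, vanishes exactly at $a$ and $b$, and tends to infinity at infinity. We consider the geodesic distance from $a$,
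\[
\Phi_0(z):=\inf\Big\{2\int_0^1\sqrt{W_0(\gamma)}\,|\gamma'|\,ds:\ \gamma\text{ Lipschitz},\ \gamma(0)=a,\ \gamma(1)=z\Big\}.
\]
It satisfies $\Phi_0(a)=0$, $\Phi_0(b)=K>0$, and $\Phi_0(z)\to\infty$ as $|z|\to\infty$. Comparison with segments gives
\begin{equation}\label{eq:Phi0}
|\Phi_0(z)-\Phi_0(\tilde z)|\le2|z-\tilde z|\max_{[z,\tilde z]}\sqrt{W_0}.
\end{equation}

\subsection{Proof of the liminf inequality}

\begin{proof}[Proof of Proposition \ref{prop:liminf}]
Passing to a subsequence, we may assume that $\mathcal E_\eps(y^\eps)$ is bounded and converges. A superscript $\eps$ marks the fields of Section \ref{sec:model} associated with $y^\eps$.

\smallskip
\noindent\emph{Step I: Compactness.} By \eqref{eq:bounds} and Lemma \ref{lem:fields}, $\rho^\eps$, $G^\eps$, and $\nabla Q^\eps$ tend to zero in $L^2$, while $\lambda^\eps$ is bounded in $W^{1,1}\cap L^\infty$. Along a further subsequence, $Q^\eps$ converges in $L^2$ to a constant $R$, by Poincar\'e's inequality, and $\lambda^\eps$ converges in $L^2$ to some $\lambda\in BV(\Omega)$. Lemma \ref{lem:fields}(i) shows that $R\in SO(d)$, that $\lambda\in\{1,1+\kappa\}$ almost everywhere, and that
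\[
\nabla y^\eps\to RM(\lambda)=\nabla y\quad\text{in }L^2(\Omega;\M^{d\times d}).
\]
By H2.\ we may replace $y^\eps$ by $R^Ty^\eps$, and so assume $R=\Id$.

\smallskip
\noindent\emph{Step II: A truncated geodesic distance.} Fix $0<\tau<\min\{1,K/2\}$ and let
\[
\Phi:=(1-\tau)\min\big\{\max\{\Phi_0,\tau\},K-\tau\big\},\qquad\Sigma:=\{\tau\le\Phi_0\le K-\tau\}.
\]
The set $\Sigma$ is compact and contains neither $a$ nor $b$, so $W_0$ has a positive minimum on it. By H1.\ there is $\delta>0$ such that
\[
(1-\tau)\sqrt{W_0(z)}\le\sqrt{W(F'|z)}\qquad\text{if }z\in\Sigma\text{ and }|F'-A'|\le\delta .
\]
Outside $\Sigma$ the function $\Phi$ is locally constant. By \eqref{eq:Phi0}, $\Phi$ is therefore Lipschitz, and
\begin{equation}\label{eq:slope}
\limsup_{\tilde z\to z}\frac{|\Phi(\tilde z)-\Phi(z)|}{|\tilde z-z|}\le2\sqrt{W(F'|z)}\qquad\text{for all }z\in\R^d\text{ and }|F'-A'|\le\delta .
\end{equation}

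\smallskip
\noindent\emph{Step III: Lower bound.} Define
\[
v^\eps:=\Big(\Phi(\partial_dy^\eps)-\frac K\delta\,|\nabla'y^\eps-A'|\Big)^+\in H^1(\Omega).
\]
Since $\Phi\le K$, we have $|\nabla'y^\eps-A'|<\delta$ on $\{v^\eps>0\}$. On this set we differentiate along almost every line parallel to an axis and use \eqref{eq:slope} with $(F'|z)=\nabla y^\eps(x)$. On its complement, $\nabla v^\eps=0$ almost everywhere. In both cases
\[
|\nabla v^\eps|\le2\sqrt{W(\nabla y^\eps)}\,|\nabla^2y^\eps|+\frac K\delta G^\eps\le\frac1{\eps^2}W(\nabla y^\eps)+\eps^2|\nabla^2y^\eps|^2+\frac K\delta G^\eps .
\]
By Step I, $G^\eps\to0$ and $v^\eps\to\Phi(\lambda\e_d)$ in $L^1(\Omega)$. The limit takes the values $\Phi(a)$ and $\Phi(b)$, which differ by $(1-\tau)(K-2\tau)$. Lower semicontinuity of the total variation yields
\[
\lim_{\eps\to0}\mathcal E_\eps(y^\eps)\ge\liminf_{\eps\to0}\int_\Omega|\nabla v^\eps|\,dx\ge(1-\tau)(K-2\tau)\,\mathcal H^{d-1}(J_{\nabla y}).
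\]
We conclude by letting $\tau\to0$.
\end{proof}

\subsection{Proof of the limsup inequality}

\begin{proof}[Proof of Proposition \ref{prop:limsup}]
We may assume that $\mathcal E_0(y)<\infty$ and, by H2., that $\nabla y\in BV(\Omega;\{A,B\})$. Fix $\tau>0$ and $\theta>1$.

\smallskip
\noindent\emph{Step I: The profile.} By \eqref{eq:K}, there are a curve $\gamma:[0,l]\to\R^d$ from $b$ to $a$, parametrized by arc length, and $\mu>0$ such that $2\int_0^l\sqrt{W_0(\gamma)+\mu}\,ds\le K+\tau$. Put
\[
t(s):=\int_0^s\big(W_0(\gamma(s'))+\mu\big)^{-1/2}\,ds',\qquad L:=t(l).
\]
Define a Lipschitz map $z:\R\to\R^d$ by $z(t(s)):=\gamma(s)$ on $[0,L]$, $z:=b$ on $(-\infty,0]$, and $z:=a$ on $[L,\infty)$. Then $|z'|^2=W_0(z)+\mu$ almost everywhere in $(0,L)$, so
\begin{equation}\label{eq:profile}
\int_\R\big(W_0(z)+|z'|^2\big)\,dt\le2\int_0^L\big(W_0(z)+\mu\big)\,dt=2\int_0^l\sqrt{W_0(\gamma)+\mu}\,ds\le K+\tau .
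\end{equation}

\smallskip
\noindent\emph{Step II: Separation of the interfaces.} Let $y_\theta(x):=\theta y(x/\theta)$ for $x\in\theta\Omega$, and let $J\subset\theta\Omega$ be the jump set of $\nabla y_\theta$. Then $\mathcal H^{d-1}(J)=\theta^{d-1}\mathcal H^{d-1}(J_{\nabla y})$.

Since $\nabla'y_\theta=A'$ is constant, $\nabla'\partial_dy_\theta=0$. Thus, on each cube in $\theta\Omega$, the function $\partial_dy_\theta\in\{a,b\}$ depends only on $x_d$. Being of bounded variation, it has finitely many jumps there. Every point of the compact set $\overline\Omega\subset\theta\Omega$ therefore lies in a cube with at most one jump. By the Lebesgue number lemma there is $h>0$ with the following property: for each $x\in\Omega$, the cube $x+(-2h,2h)^d$ lies in $\theta\Omega$, and its intersection with $J$ is either empty or one full horizontal section.

\smallskip
\noindent\emph{Step III: Recovery sequence.} Let $L\eps^2<h$. At the points of $\Omega$ of the form $\bar x+t\e_d$, with $\bar x\in J$ and $|t|<L\eps^2$, we set
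\[
z^\eps(\bar x+t\e_d):=z(\pm t/\eps^2).
\]
The sign is $+$ if $\partial_dy_\theta=a$ just above $\bar x$, and $-$ otherwise. At all other points of $\Omega$ we set $z^\eps:=\partial_dy_\theta$. By Step II, on each set $\Omega\cap(x+(-h,h)^d)$ with $x\in\Omega$, the function $z^\eps$ is well defined and is a Lipschitz function of $x_d$ alone.

The field $(A'|z^\eps)$ is thus locally a gradient. As $\Omega$ is simply connected, it equals $\nabla y^\eps$ for some $y^\eps\in H^2(\Omega;\R^d)$, which we normalize to have the same mean on $\Omega$ as $y_\theta$. The gradients $\nabla y^\eps$ are uniformly bounded and converge to $\nabla y_\theta$ almost everywhere. Hence $y^\eps\to y_\theta$ in $H^1(\Omega;\R^d)$.

The only nonzero second derivative of $y^\eps$ is $\partial^2_{dd}y^\eps$, so the anisotropic term vanishes. The remaining energy is carried by the layer around $J$. By Fubini's theorem and \eqref{eq:profile},
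\[
\mathcal E_\eps(y^\eps)\le\mathcal H^{d-1}(J)\int_\R\frac1{\eps^2}\big(W_0(z)+|z'|^2\big)(t/\eps^2)\,dt\le(K+\tau)\,\theta^{d-1}\,\mathcal H^{d-1}(J_{\nabla y}).
\]
Finally, $y_\theta\to y$ in $L^1(\Omega;\R^d)$ as $\theta\to1$. A diagonal argument with $\tau\to0$ and $\theta\to1$ completes the proof.
\end{proof}

\end{document}
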